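\documentclass[aps,prd,onecolumn,amssymb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lc}{\lambda_{crit}}
\newcommand{\Om}{\Omega_{0m}}
\newcommand{\Op}{\Omega_{0\phi}}

\begin{document}

\title{Scalar-Tensor Quintessence with a linear potential:\\ The window of couplings that avoids the cosmic doomsday}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical solutions have indicated that quintessence with potential $V=-s\phi$ and non-minimal coupling $F=1-\lambda\phi$ escapes future collapse when $\lambda$ exceeds a value $\lc(s)$, roughly proportional to $s$. We treat this problem analytically, with matter included and with no slow-roll or weak-coupling approximation. We prove that $\lc(s)$ exists and is unique for every $s>0$. The ratio $\lc/s$ is not constant. It decreases strictly from $1/(6\Op)$ to a limit that we obtain from an exact solution. For $\Om=0.3$ the optimal bounds on this ratio are $0.182$ and $0.238$ to three decimals. The coupling is also limited from above: a universe with the observed $H_0$ and $\Om$ that escapes the doomsday exists if and only if $\lc(s)\le\lambda<s/(3\Op)$. Above the threshold $H^2\to s/(3\lambda)$ and the gravitational coupling decays as $1/t$. Below it the doomsday is not a Big Crunch, since $F$ changes sign and the curvature diverges at a nonzero scale factor.
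\end{abstract}
\maketitle

\section{Introduction}

In General Relativity a quintessence field with the linear potential
\be
V(\phi)=-s\phi,\qquad s>0,
\ee
rolls to negative energies and brings a flat universe to a Big Crunch \cite{Felder,Kallosh}. Lykkas and Perivolaropoulos \cite{LP} added the non-minimal coupling
\be
F(\phi)=1-\lambda\phi,\qquad \lambda>0 .
\ee
They released the field from rest at an early time $t_i$, tuned its initial value to reproduce $H_0=1$ and $\Om=1-\Op=0.3$, and integrated numerically. The collapse disappeared above a coupling $\lc(s)$ that grew about linearly with $s$. They left the analytical derivation of this threshold as an open problem.

Parts of the picture are known from general results. De Sitter solutions with a constant field lie at the extrema of $V/F^2$ \cite{STV}, which here has a single maximum, at $F=2$. For Einstein frame potentials of this shape, Giamb\`o, Miritzis and Tzanni \cite{GMT} proved that solutions which do not get over the maximum generically collapse in that frame. The surfaces $F=0$ and $2F+3F_\phi^2=0$ are known to be singular \cite{Star,FM,Abramo}. Later work has considered Galileon terms \cite{Shahalam}, other potentials with the same coupling \cite{Lymperis}, and a linear potential with a quadratic coupling \cite{Argudo}. These studies do not locate $\lc$. The difficulty is that matter pushes the field towards the maximum, so that the outcome depends on the whole history. To our knowledge even the existence of a single threshold has not been proved.

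The present study settles the problem. For any $0<\Om<3/4$ and any starting time with $4/(3t_i^2)>3\Om$ we prove the following.
\begin{itemize}
\item There is a continuous, strictly increasing function $\lc(s)$ such that every solution reproducing $H_0$ and $\Om$ ends in a singularity if $\lambda<\lc(s)$ and expands forever if $\lambda\ge\lc(s)$.
\item The ratio $\lc(s)/s$ is strictly decreasing, and
\be
c_\infty\,s<\lc(s)<\frac{s}{6\Op}. \label{main}
\ee
The constant $c_\infty$ is given by eqs.~(\ref{Fexact})--(\ref{cinf}), and $c_\infty\simeq0.182$ for $\Om=0.3$. The upper bound is approached as $s\to0$ and the lower one as $s\to\infty$, $t_i\to0$.
\item A forever expanding solution reproducing $H_0$ and $\Om$ exists if and only if
\be
\lc(s)\le\lambda<\frac{s}{3\Op}. \label{window}
\ee
\end{itemize}

Section II sets up the equations and classifies the possible futures. Section III shows that the solutions are ordered and derives the three statements above. Section IV discusses their consequences and possible extensions.

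\section{Cosmic Dynamics}

With $8\pi G=c=1$ the Lagrangian is
\be
{\cal L}=\tfrac12F(\phi)R-\tfrac12(\partial\phi)^2-V(\phi)+{\cal L}_m .
\ee
We take a flat FRW metric and pressureless matter of density $\rho\propto a^{-3}$. It is convenient to use $F$ as the field and to define
\begin{gather}
\mu=\frac s\lambda,\qquad \kappa=\frac1{\lambda^2},\qquad \omega=\kappa F,\qquad W=2\omega+3,\\
E=\rho+\mu(F-1),\qquad \Phi=\rho+2\mu(F-2),\qquad Y=6H^2-\mu .
\end{gather}
Here $\omega$ is the Brans-Dicke parameter and $E=\rho+V$. With the shorthand $\Box f\equiv\ddot f+3H\dot f$, the field equations \cite{EFP,LP} are
\begin{gather}
3FH^2+3H\dot F-\tfrac12\kappa\dot F^2=E, \label{fr}\\
\Box\omega=3\dot H+Y, \label{kg}\\
-2F\dot H=\rho+\kappa\dot F^2-4H\dot F+\Box F. \label{ray}
\end{gather}
Solving for the highest derivatives gives
\begin{gather}
W\,\Box F=\Phi-\kappa\dot F^2, \label{boxF}\\
-W\dot H=\kappa\rho+\dot\omega^2-4H\dot\omega+Y. \label{Hdot}
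\end{gather}
This system is regular for $W>0$ and preserves the constraint (\ref{fr}). The quantities
\be
p=\sqrt W\,\dot F,\qquad q=3H-\dot\omega
\ee
satisfy
\begin{gather}
\dot p+3Hp=\Phi/\sqrt W, \label{pdot}\\
\dot q+3Hq=3H^2+\mu. \label{qdot}
\end{gather}

While $H>0$ and $F>0$ we write a prime for $d/d\ln a$ and set
\be
X=\frac\rho F=3\Omega_mH^2,\qquad b=\frac{F'}F,\qquad u=\omega'=\omega b .
\ee
Then $(\ln X)'=-(3+b)$, and the constraint reads
\be
H^2\left[3+b\left(3-\tfrac12u\right)\right]=X+\mu-\frac\mu F. \label{con}
\ee
Rescaling time multiplies $\mu$, $\rho$ and $H^2$ by a common factor and leaves $\kappa$ unchanged. We may therefore put $H=1$ when evaluating an expression at a single instant.

The initial conditions of Ref.~\cite{LP} amount to
\be
\dot F(t_i)=0,\qquad X(t_i)=X_i\equiv\frac4{3t_i^2}. \label{init}
\ee
We fix $H(t_i)>0$ from the exact constraint. For given $(\mu,\kappa,X_i)$ the solutions are then labelled by $F_i=F(t_i)>\mu/(X_i+\mu)$. We call a solution {\it normalized} if at some time $t_0$
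\be
F>0,\qquad H=1,\qquad X=X_0\equiv3\Om .
\ee
Throughout we assume $0<\Om<3/4$ and $X_i>X_0$.

Two bounds will be used repeatedly. First, $q(t_i)>0$ and $a^3q$ increases by eq.~(\ref{qdot}), so
\be
q>0\quad\text{at all times.} \label{qpos}
\ee
In particular $H>0$ whenever $\dot F\ge0$. Second, as long as $\dot F\ge0$,
\be
0\le u<1,\qquad 0\le b<1. \label{ub}
\ee
Indeed both quantities start at zero, and with $H=1$ eqs.~(\ref{kg}) and (\ref{ray}) give
\[
u'=(3-u)\dot H+6-3u-\mu,\qquad b'=-(2+b)\dot H-X-ub+b-b^2 .
\]
We eliminate $\dot H$ and $X$ with eqs.~(\ref{Hdot}) and (\ref{con}). At $u=1$ this yields $Wu'=-2-\mu-2\kappa\mu<0$. At $b=1$, where $\omega=u<1$, it yields $Wb'=\frac12\omega(\omega-15)-\mu\omega-(3-\omega)\mu/F<0$. Thus neither quantity can reach $1$.

\medskip
{\it Solutions on which $F$ keeps growing.} Suppose that $\dot F>0$ for all $t>t_i$. Eqs.~(\ref{con}) and (\ref{ub}) give $3H^2\le X_i+\mu$ and $\dot\omega<H$, so the solution exists forever. Eq.~(\ref{qdot}) gives $\dot q\ge\mu-3q^2/4$, so $q$ and $H\ge q/3$ stay away from zero. Hence $\rho\to0$.

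If $F$ had a limit below $2$, eq.~(\ref{pdot}) would make $p$ negative. If it had a finite limit above $2$, then $p$ would stay above a positive constant, which is also impossible. Two cases remain. On a {\it critical} solution $F\to2$. Then $\Phi\to0$ and $p\to0$, so that
\be
\phi\to-\frac1\lambda,\qquad H^2\to\frac{s}{6\lambda}.
\ee
On a {\it runaway} solution $F\to\infty$. Eq.~(\ref{con}) then gives $H^2\to\mu/3$, and eq.~(\ref{boxF}) gives $\Box\omega\to\mu$. It follows that $u\to1$ and
\be
F\simeq\sqrt{\frac{s\lambda^3}{3}}\;t,\qquad H^2=\frac s{3\lambda}\left[1-\frac{1+\frac56\lambda^2+o(1)}{F}\right]. \label{run}
\ee

\medskip
{\it Solutions on which $F$ turns back.} On every other solution there is a first time $t_1\ge t_i$ with $\dot F=0$ and $\Phi\le0$. We call these {\it doomsday} solutions. Since $\dot\Phi=-3H\rho+2\mu\dot F$, both $\Phi$ and $a^3p$ are negative and decreasing after $t_1$ for as long as $H>0$. During this stage eq.~(\ref{Hdot}) gives $\dot H<0$ whenever $Y\ge0$, so $H$ is bounded above. Eq.~(\ref{pdot}) then keeps $\dot F$ below a negative constant away from $t_1$.

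If $H$ reaches zero, it stays negative afterwards. To see this, note that $W\dot H=\mu-\kappa\rho-q^2$ at $H=0$, and that $\kappa\rho+q^2$ has a positive derivative whenever $H\le0$. At the first zero, $\dot H=0$ would imply $\ddot H<0$, which is incompatible with $H>0$ just before. So $\kappa\rho+q^2>\mu$ from then on, and $H$ cannot return to zero. During contraction $q$ increases and $\dot\omega<-q$.

Thus $F$ decreases at a rate bounded away from zero. Since $W>0$, the solution ends at a finite time $t_s$. The scale factor is bounded above. It is also bounded away from zero, because $3\ln a-\omega$ increases by eq.~(\ref{qpos}) and $\omega>-3/2$. Hence $\Phi$ is bounded. If $W$ stayed away from zero, then $p$ and $H>\dot\omega/3$ would be bounded and the solution could be continued. Therefore $W\to0$ as $t\to t_s$.

The universe contracts before $t_s$. Otherwise $a^3p$ would stay negative and decreasing, and $\dot F\to-\infty$ with $H$ bounded, in conflict with eq.~(\ref{fr}). Near $t_s$ we thus have $3|H|<|\dot\omega|$.

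The derivative of $(a^3p)^2$ is $2a^6\Phi\dot F$, which is integrable, so $p$ has a finite limit. Suppose that this limit is zero. Then $WH^2\to0$, and the constraint in the form $3WH^2=q^2+2\kappa E$ gives $\lim E\le0$. Hence $\Phi=E+\mu(F-3)<0$ near $t_s$. But then $a^3p$ is negative and decreasing, and cannot tend to zero.

So $\sqrt W\dot W=2\kappa p$ tends to a negative constant, and $W\propto(t_s-t)^{2/3}$ asymptotically. It follows that $H^2$ is integrable, $q$ is bounded and $H\simeq\dot\omega/3$. We conclude that
\be
F\to-\tfrac32\lambda^2,\qquad H\propto-(t_s-t)^{-1/3},\qquad
a\to a_s>a_{max}\exp\left(-\frac12-\frac1{3\lambda^2}\right). \label{doom}
\ee
The last bound uses the growth of $3\ln a-\omega$ and the fact that $F<1$ at turnaround, by eq.~(\ref{fr}).

A solution is of doomsday type exactly when $\dot F<0$ at some time, and of runaway type exactly when $F>2$ at some time. Both properties survive small changes of $F_i$ and of the parameters. The first holds for $F_i\le4\mu/(X_i+2\mu)$, where $\Phi(t_i)\le0$, and the second for $F_i\ge2$. At least one critical solution therefore lies in between.

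\section{Analytical Solution}

To pass from this classification to $\lc(s)$ we must answer three questions:
\begin{itemize}
\item Is the critical solution unique?
\item Do the present values of $H$ and $\Omega_m$ determine on which side of it a universe lies?
\item How does it move when the parameters change?
\end{itemize}
All three answers follow from comparing solutions at equal values of $X$. We first need some properties of critical solutions.

\medskip
{\it The critical solution.} The basic inequality is
\be
\gamma\equiv\Box\omega-\tfrac12\dot\omega^2>0\qquad\text{on a critical solution.} \label{key}
\ee
It holds at $t_i$, where $\Phi>0$, and $\gamma\to0$ as $t\to\infty$. If it failed, there would be an interior minimum with $\gamma\le0$, $\dot\gamma=0$ and $\Box\gamma\ge0$. We show that the first two conditions force $\Box\gamma<0$.

At that instant put $H=1$, $j=-\dot H$, $k=\omega+5/2$ and $\beta\equiv\Box\omega=uz$. Then $z\le u/2$, $\ddot\omega=-u(3-z)$ and $\dot\beta=u\ddot\omega$. Eq.~(\ref{ub}) gives $0<u<1$, $0<b<1$ and $k>u+5/2$.

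We apply $d/dt$ and $\Box$ to eq.~(\ref{boxF}), written as $W\beta+\dot\omega^2=\kappa\Phi$. Using $\Box\rho=-3\dot H\rho$ and $\Box\dot\omega=\dot\beta-3\dot H\dot\omega$ we find
\begin{gather}
3\kappa\rho=2u\,[\mu-uz+ku(3-z)], \label{d1}\\
\tfrac12W\Box\gamma=\mu\beta+\tfrac32j\kappa\rho-\beta^2-(k+2)u^2\ddot\omega-k\ddot\omega^2-3kju^2 .
\end{gather}
Together these give
\be
\frac{W\Box\gamma}{2u^2}=\frac{\mu(z+j)}u-P,\qquad
P=(k+1)jz+z^2+(3-z)[k(3-z)-(k+2)u]. \label{PP}
\ee
Eqs.~(\ref{kg}) and (\ref{ray}) read $\mu=6-3j-uz$ and $2\omega j=\kappa\rho+u^2-4u+uz$. With eq.~(\ref{d1}) they yield
\be
j=j_0-j_1z,\qquad j_0=\frac{u(u+3b)}{1+b},\qquad j_1=\frac{\frac23u^2+3ub-b}{2(1+b)} .
\ee
Here $j_0\le u(u+3)/2\le2u$ and $-1/4\le j_1\le2/3$. There are two cases.
\begin{itemize}
\item Let $z\le0$. Then $j\le2u+\frac23|z|$ and $z+j\le2u$. If $z+j>0$ we have $\mu=6-3(z+j)+(3-u)z<6$. The first term in eq.~(\ref{PP}) is therefore below $12$, whereas
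\[
P\ge9k-3(k+2)u+[6k-(3k+4)u]\,|z|+\tfrac13(k+1)z^2\ge\tfrac{45}2-\tfrac92u-3u^2>15 .
\]
\item Let $0<z\le u/2$. Then $j>0$, because $j_1<j_0/2$. Hence $\mu<6-3j$ and
\[
P\ge\left(3-\tfrac12u\right)\left(\tfrac{15}2-\tfrac{11}4u-\tfrac32u^2\right).
\]
For $u\le1/2$ this exceeds $15$, while $z+j\le19u/8$ keeps the first term below $57/4$. For $u\ge1/2$ it exceeds $8$, while $\mu(z+j)\le(6-3j)(j+u/2)\le3(1+u/4)^2<8u$.
\end{itemize}
In both cases $\Box\gamma<0$, which proves eq.~(\ref{key}).

As a consequence, every critical solution satisfies
\be
\Phi>0,\qquad 0<Y<2X,\qquad \dot H<0,\qquad \Omega_m'<0\ \text{ whenever }\ \Omega_m<\tfrac34 . \label{props}
\ee
The first inequality follows from eq.~(\ref{boxF}). The bound $Y<2X$ follows from eq.~(\ref{con}) and $F<2$. The same equation and $\Phi(t_i)>0$ give $Y(t_i)>3X_i/2$. Since $\dot Y=4H(\beta-Y)$ with $\beta>0$, $Y$ stays positive.

For the third inequality, eq.~(\ref{ray}) gives $\dot H(t_i)<0$. At a later zero of $\dot H$, with $H=1$, we would have $\mu=6-\beta$ and $\kappa\rho=4u-u^2-\beta>0$. Differentiating eqs.~(\ref{kg}) and (\ref{boxF}) there gives
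\[
3W\ddot H=W\dot\beta=(3-6u)\beta+9u^2 .
\]
This equals $9u^2$ at $\beta=0$ and $6u(1-u)(2-u)$ at $\beta=4u-u^2$, so it is positive in between. Thus $\dot H$ would stay positive after its first zero, contradicting $Y>0$ and $Y\to0$.

For the last inequality, $Y<6\Omega_m$ when $H=1$, so eq.~(\ref{Hdot}) gives $-2W\dot H<6\Omega_m(\omega+2)<3W$. Hence $(\ln\Omega_m)'=-3-b-2\dot H<0$.

\medskip
{\it Ordering of the field.} Fix $\mu$ and $\kappa$, and use $N=-\frac13\ln\rho$ as a time common to all solutions. In the region $F>0$, $E>0$, the quantity $K=\sqrt WH$ is the positive root of
\[
3FK^2+3pK=WE+\tfrac12\kappa p^2 ,
\]
and the dynamics reduces to
\be
F'=\frac pK,\qquad p'=-3p+\frac\Phi K. \label{sys}
\ee
Let $M=6FK+3p$, so that $MK>WE$. Implicit differentiation gives
\be
M\,\partial_pK=-(3K-\kappa p),\qquad M\,\partial_FK=W\mu-\frac{(3K-\kappa p)^2}{W}. \label{Kder}
\ee
Since $2E-\Phi=\rho+2\mu$, we obtain
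\be
\partial_p\frac pK=\frac{2WE}{MK^2}>0,\qquad
\partial_F\frac\Phi K\ge\frac{W\mu(\rho+2\mu)}{MK^2}>0\quad\text{if }\Phi\ge0. \label{coop}
\ee

We use the Kamke-M\"uller comparison theorem \cite{Walter}. It states that if $f$ is locally Lipschitz and each $f_m$ is nondecreasing in $x_n$ for $n\ne m$, then $x'=f(N,x)$, $y'\le f(N,y)$ and $y(N_1)\le x(N_1)$ imply $y\le x$ componentwise for $N\ge N_1$.

Let $A$ be one of our solutions. Let $B$ be a curve with $p_B\ge0$ that obeys the first equation (\ref{sys}), and obeys the second with $\le$ in place of equality. Suppose that $\Phi>0$ along one of the two, and that $F_A\ge F_B$ and $p_A\ge p_B$ at $N_1$. We claim that:
\begin{itemize}
\item[(i)] Both inequalities persist, and $F_A>F_B$ persists if it holds at $N_1$.
\item[(ii)] If both curves tend to $(F,p)=(2,0)$, they coincide for $N\ge N_1$.
\end{itemize}
For (i), replace $\Phi$ by $\max(\Phi,0)$ in eq.~(\ref{sys}). The theorem then applies, by eq.~(\ref{coop}). Under either hypothesis the modified solution with the data of $A$ has $\Phi>0$, so it is $A$ itself. Strictness persists because locally $(F_A-F_B)'\ge-{\rm const}\cdot(F_A-F_B)$.

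For (ii), note that $3K-\kappa p=\sqrt Wq>0$ on $A$. By eq.~(\ref{Kder}) this quantity stays positive, and $K$ grows, as $p$ is lowered at fixed $F_A$. With eq.~(\ref{coop}) this shows that $\delta=e^{3N}(p_A-p_B)$ is nondecreasing, and strictly increasing wherever $F_A>F_B$. Unless the curves coincide, $\delta$ eventually exceeds a positive constant.

Also $e^{3N}p_A$ is bounded. It is increasing, so $2-F_A\ge p_A/(3\sup K_A)$, while $\Phi>0$ gives $2-F_A<e^{-3N}/(2\mu)$. Since $K_A$ and $K_B$ have the same positive limit,
\[
e^{3N}(F_A-F_B)'=\frac\delta{K_B}+e^{3N}p_A\left(\frac1{K_A}-\frac1{K_B}\right)
\]
is eventually positive. This contradicts $0\le F_A-F_B\to0$ and proves (ii).

To compare different couplings we write eq.~(\ref{sys}) as one second order equation. From eqs.~(\ref{fr}), (\ref{kg}) and (\ref{boxF}),
\be
F''={\cal F}\equiv\left(1-\frac u3\right)L-\left(1+\frac{\mu D}{3E}\right)F',
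\ee
where
\[
D=\frac{E}{H^2}=3F+3F'-\frac{\kappa F'^2}2,\qquad L=\frac{\Box F}{H^2}=\frac{\Phi D/E-\kappa F'^2}{W}.
\]
At fixed $(N,F,F')$,
\be
\partial_\kappa{\cal F}=-\frac{F'L}3+\left(1-\frac u3\right)\partial_\kappa L+\frac{\mu F'^3}{6E},\qquad
W\partial_\kappa L=-2FL-F'^2\left(1+\frac\Phi{2E}\right).
\ee
Take $(N,F,F')$ on a critical solution with coupling $\kappa_*$, and let $\kappa\le\kappa_*$. Lowering $\kappa$ raises $L$, so eq.~(\ref{key}) gives $L>\kappa F'^2/2$. Hence $\partial_\kappa L<-F'^2(\omega+1)/W\le-F'^2/3$. On the critical solution $Y>0$ and eq.~(\ref{ub}) give
\[
\frac{\mu F'}{6E}\le\frac{b}{3+5b/2}<\frac2{11}.
\]
Thus $\partial_\kappa{\cal F}<(\frac2{11}-\frac29)F'^2\le0$.

A critical solution therefore obeys $F''<{\cal F}$ for every smaller $\kappa$. If we define $p=F'\sqrt{WE/D}$ with that smaller $\kappa$, it is an admissible curve $B$, because $p$ increases with $F'$.

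We now compare a critical solution, marked by a star, with a second solution having the same $\mu$. There are three cases.
\begin{itemize}
\item[(a)] The second solution has the same $\kappa$ and $X_i$, and $F_i>F_{i*}$. It starts at a higher density and has $\Phi>\Phi_*(t_i)>0$ until it reaches the initial density of the critical solution. There $F>F_*$ and $p>0=p_*$. By (i) these inequalities persist, and by (ii) it is not critical. It is therefore a runaway solution. In particular the critical solution is unique.
\item[(b)] The second solution has the same $\kappa$ and $X_i$, and $F_i<F_{i*}$. This interval of $F_i$ contains doomsday solutions and no critical one, so by connectedness it contains only doomsday solutions. At equal density $F<F_*$ throughout the expansion. This follows from (i) up to $t_1$, and from $\dot F<0<\dot F_*$ afterwards.
\item[(c)] The second solution is critical, with $\kappa\le\kappa_*$ and $X_i\ge X_{i*}$, at least one inequality being strict. Then $F<F_*$ at equal $X$, for the following reason. If $F\ge F_*$ at $X=X_{i*}$, the hypotheses of (ii) hold at the initial density of the starred solution. If the curves first meet later, they hold at the meeting point, where the densities agree and $F'\ge F_*'$. In either event the curves would coincide. For $\kappa<\kappa_*$ this is excluded by $F_*''<{\cal F}$, and for $\kappa=\kappa_*$ by $\dot F>0=\dot F_*$ at $X_{i*}$.
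\end{itemize}
In cases (a) and (b) the order at equal $\rho$ implies the same order at equal $X\le X_i$. Indeed the upper solution reaches a given $X$ at a higher density, and $F=\rho/X$.

\medskip
{\it Ordering of the expansion rate.} We next show that at equal $X\le X_{i*}$, with $F>0$ and $H>0$,
\be
H>H_*\ \text{ in case (a)},\qquad H<H_*\ \text{ in cases (b) and (c)}. \label{Horder}
\ee
By eq.~(\ref{con}) this holds when $X$ first equals $X_{i*}$. Suppose that there is a first later time with $H=H_*(X)$, and put $H=1$ there. Let $S=d\ln H_*/d\ln X$, which is positive by eq.~(\ref{props}). Eq.~(\ref{Hdot}) gives
\be
G\equiv-W\left[\ln\frac{H}{H_*(X)}\right]'=\omega X+\omega^2b^2-4\omega b+Y-S(2\omega+3)(3+b).
\ee
The right-hand side vanishes at $(\omega_*,b_*)$. Define
\[
\Delta\omega=\omega-\omega_*,\qquad \Delta b=b-b_*,\qquad \sigma=\omega(b+b_*),\qquad Q=\Box F_*/F_* .
\]
Eq.~(\ref{ray}) for the starred solution, and the difference of the two constraints (\ref{con}), give
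\begin{gather}
G=(\omega b_*^2-Q)\,\Delta\omega-[\omega(4-\sigma)+SW]\,\Delta b, \label{G}\\
(6-\sigma)\,\Delta b=b_*^2\,\Delta\omega+2\mu\left(\frac1{F_*}-\frac1F\right). \label{db}
\end{gather}

In cases (b) and (c) we have $\Delta\omega<0$ and $\sigma\le u+u_*<2$, so $\Delta b<0$. Since $4-\sigma>(6-\sigma)/2$, eqs.~(\ref{G}) and (\ref{db}) imply
\[
G>|\Delta\omega|\left(Q-\tfrac12\omega b_*^2\right)>0 .
\]
The last step uses $Q>\omega_*b_*^2/2$, which is eq.~(\ref{key}). So $H$ cannot reach $H_*$ from below.

In case (b), $X$ may return to values $X\ge X_i$ after $t_1$. There we set $H_*(X)=H_*(X_i)$, the maximum of $H_*$. A first meeting is impossible in that range too, because $\dot F<0$ and $Y>0$ give $\dot H<0$.

In case (a) we have $\Delta\omega>0$. Also $b>b_*$, since otherwise $b(3-u/2)\le b_*(3-u_*/2)$, contradicting eq.~(\ref{con}) and $F>F_*$. Hence $\omega b_*<1$ and $\sigma<2$, and the same estimate gives
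\[
-G>\Delta\omega\left(Q+\frac\mu{F_*}-\frac{b_*}2\right).
\]
By eqs.~(\ref{boxF}) and (\ref{con}),
\[
W_*Q+\frac{3\mu}{F_*}=3+\mu+3b_*-\tfrac32u_*b_*>u_*+\tfrac32b_*=\tfrac12W_*b_* .
\]
As $W_*>3$, we get $G<0$. So $H$ cannot reach $H_*$ from above, and eq.~(\ref{Horder}) is proved.

\medskip
{\it The critical coupling.} Let ${\cal H}(\mu,\kappa,X_i)$ be the value of $H_*^2$ at $X=X_0$. It is continuous, because $F_{i*}$ is the single boundary point between two sets that are open in $F_i$ and the parameters jointly. By case (c) it increases strictly with $\kappa$ and decreases strictly with $X_i$. By cases (a) and (b), a normalized solution is of runaway, critical or doomsday type according as ${\cal H}<1$, ${\cal H}=1$ or ${\cal H}>1$.

Eq.~(\ref{props}) gives $\mu/6<{\cal H}<\mu/6+\Om$. The equation ${\cal H}=1$ therefore has a root $\mu_c$, with
\be
6\Op<\mu_c<6. \label{muc}
\ee
To see that the root is unique, suppose ${\cal H}(\mu,\kappa,X_i)\ge1$ and let $0<c<1$. Rescaling time and then using case (c), we have
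\[
{\cal H}(\mu/c,\kappa,X_i)=\frac1cH_*^2(cX_0;\mu,\kappa,cX_i)>\frac1cH_*^2(cX_0;\mu,\kappa,X_i)=\frac{\Om}{\Omega_{m*}(cX_0)}>1 .
\]
The last step holds because $\Omega_{m*}(X_0)\le\Om<3/4$, so that $\Omega_{m*}$ decreases from then on.

Thus ${\cal H}-1$ has the sign of $\mu-\mu_c$. It follows that $\mu_c$ is continuous and strictly increasing in both $\lambda$ and $X_i$. With eq.~(\ref{muc}), the map $\lambda\mapsto\lambda\mu_c(\lambda)$ is an increasing bijection of $(0,\infty)$. Its inverse is $\lc(s)$.

A normalized solution is therefore of runaway, critical or doomsday type according as $\lambda>\lc(s)$, $\lambda=\lc(s)$ or $\lambda<\lc(s)$. The ratio $\lc/s=1/\mu_c$ decreases strictly with $s$ and with $X_i$, and it obeys the upper bound (\ref{main}).

We can now derive the window (\ref{window}). On a normalized solution with $\dot F>0$, eq.~(\ref{con}) gives $\mu>3\Op$. Conversely, let $3\Op<\mu\le\mu_c$. As $F_i$ grows from $F_{i*}$ to infinity, $H^2$ at $X_0$ varies continuously. It starts at ${\cal H}\le1$ and tends to $\Om+\mu/3>1$, because $F\ge F_i$ and $b<1/\omega$. It therefore takes the value $1$.

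\medskip
{\it Small slopes.} Let $\lambda\to0$ with $\mu=\mu_c$. On the critical solution $\Box\omega<X/2$, the product $a^3X$ decreases, and $H^2>\Op$. Therefore
\be
0\le\dot\omega\le\tfrac12X_i\,(t-t_i)\,e^{-3\sqrt{\Op}\,(t-t_i)} \label{dom}
\ee
uniformly in $\lambda$, and $2-F=\lambda^2\int_t^\infty\dot\omega\,dt=O(\lambda^2)$. Eq.~(\ref{con}) then gives $\mu_c\to6\Op$, so the upper bound (\ref{main}) is optimal.

The background tends to $\Lambda$CDM, with $X=3\Op/\sinh^2\tau$ and $\dot\tau=\frac32\sqrt{\Op}$. Let $\tau_i$ and $\tau_0$ correspond to $X_i$ and $X_0$. Since $\Box\omega\to X/2$,
\[
\dot\omega\to\sqrt{\Op}\,\frac{\tau-\tau_i}{\sinh^2\tau},
\]
whose present value is $u_0=\Om(\tau_0-\tau_i)/\sqrt{\Op}$. The bound (\ref{dom}) allows us to take the limit inside the integral for $2-F$. Eq.~(\ref{con}) at $t_0$ then gives $\mu_c=6\Op+\alpha\lambda^2+o(\lambda^2)$, where
\be
\alpha=u_0\left(3-\tfrac12u_0\right)+2\Op\left[(\tau_0-\tau_i)\coth\tau_0+\tau_i-\ln(2\sinh\tau_0)\right].
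\ee
Equivalently,
\be
\lc(s)=\frac s{6\Op}\left[1-\frac{\alpha\,s^2}{(6\Op)^3}+o(s^2)\right]. \label{small}
\ee
For $\Om=0.3$ and $t_i\to0$ we have $\tau_0\simeq1.210$ and $\alpha\simeq1.67$, so $\lc\simeq0.238\,s\,(1-0.0225\,s^2)$.

\medskip
{\it Large slopes.} The limit $s\to\infty$ is $\kappa\to0$, where eqs.~(\ref{boxF}) and (\ref{Hdot}) remain regular. Along a subsequence $F_{i*}$ converges. The critical solutions then tend to a normalized solution with $\kappa=0$, $0<F\le2$ and $\dot F\ge0$.

For $\kappa=0$, eq.~(\ref{kg}) gives $\eta\equiv Y/\mu\propto a^{-4}$. Thus $H^2=\mu(1+\eta)/6$, and $\rho=C\mu\eta^{3/4}$ for a constant $C$. The constraint becomes the linear equation
\[
\tfrac12(1+\eta)\left(F-4\eta\frac{dF}{d\eta}\right)=C\eta^{3/4}+F-1 .
\]
Its only solution that is bounded as $\eta\to0$ is
\be
F(\eta)=\frac{\sqrt{1+\eta}}{2\eta^{1/4}}\int_0^\eta\frac{x^{-3/4}-C}{(1+x)^{3/2}}\,dx. \label{Fexact}
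\ee
Now let $t_i\to0$, so that $\eta_i\ge3X_i/(2\mu)\to\infty$. The prefactor diverges at $\eta_i$ while $F$ stays bounded, so the integral must tend to zero. In the limit
\be
C=\tfrac12B\left(\tfrac14,\tfrac54\right)=\frac{\Gamma(1/4)^2}{4\sqrt\pi}\simeq1.8541 .
\ee
The conditions $H=1$ and $X=3\Om$ then give the limit of $\lc/s$:
\be
c_\infty=\frac{1+\eta_0}6,\qquad\text{where}\qquad\frac{2C\eta_0^{3/4}}{(1+\eta_0)F(\eta_0)}=\Om. \label{cinf}
\ee
The root $\eta_0$ is unique, because the proof of the last property in eq.~(\ref{props}) also applies to the limiting solution. Since $\lc/s$ decreases strictly with $s$ and $X_i$, its infimum is $c_\infty$ and is not attained. This completes the proof of eq.~(\ref{main}).

To evaluate the constant we expand eq.~(\ref{Fexact}):
\[
F=2\sqrt{1+\eta}\left(1-\tfrac3{10}\eta+\tfrac5{24}\eta^2-\tfrac{35}{208}\eta^3+\dots\right)-C\,\frac{\sqrt{1+\eta}-1}{\eta^{1/4}} .
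\]
The left side of the condition in eq.~(\ref{cinf}) is $0.296$ at $\eta_0=0.090$ and $0.301$ at $\eta_0=0.092$. For $\Om=0.3$ this gives $0.1816<c_\infty<0.1820$.

\section{Discussion-Conclusion}

We have proved that a single threshold separates collapse from eternal expansion in this model, for every slope of the potential. Its apparent linearity is explained by the narrow range of $\lc/s$, which for $\Om=0.3$ falls only from $0.238$ to $0.182$ as $s$ goes from zero to infinity. At $s=1$ the first two terms of eq.~(\ref{small}) give $0.233$, in agreement with the value $0.24\pm0.01$ reported in Ref.~\cite{LP}. Table~\ref{tab} lists the possible futures.

\begin{table}[h]
\caption{The future of normalized solutions, in units $H_0=1$.}\label{tab}
\begin{tabular}{c|c|c}
\hline\hline
Coupling & Field & Expansion\\ \hline
$0<\lambda<\lc$ & $F\to-3\lambda^2/2$ in finite time & $H\to-\infty$, $a\to a_s>0$\\
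$\lambda=\lc$ & $F\to2$ & $H^2\to s/(6\lambda)$\\
$\lc<\lambda<s/(3\Op)$ & $F\propto t$ & $H^2\to s/(3\lambda)$\\
$\lambda\ge s/(3\Op)$ & \multicolumn{2}{c}{no normalized solution}\\
\hline\hline
\end{tabular}
\end{table}

These results change the numerical picture in three ways. First, the safe range of couplings is finite. Second, the late de Sitter phase above threshold is not the constant field solution at the extremum of $V/F^2$. It has twice the value of $H^2$, and its gravitational coupling $1/F$ tends to zero. Third, the scale factor never vanishes when $\lambda>0$. By eq.~(\ref{doom}), the FRW solution crosses $F=0$ and ends in a finite scale factor singularity, in the terminology of Ref.~\cite{Lymperis}. Physically the model already fails at $F=0$, where anisotropies generically diverge \cite{Star,Abramo}.

The window can be compared directly with local tests of gravity. Inside it, eqs.~(\ref{con}) and (\ref{ub}) bound the present Brans-Dicke parameter by
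\be
\frac{s}{\lambda^2(s-3\Op\lambda)}<\omega_0<\frac{s+\frac52\lambda^3}{\lambda^2(s-3\Op\lambda)} .
\ee
The Cassini limit $\omega_0>4\times10^4$ \cite{Will} thus holds at every point of the window with $\lambda\le0.005$. For any slope it also holds close enough to the upper edge. Avoiding the doomsday is therefore compatible with this limit without screening, although for $s$ of order one it requires tuning $\lambda$.

Several questions are left open:
\begin{itemize}
\item Our proofs assume dust and a field released from rest, as in eq.~(\ref{init}). Radiation and a nonzero initial velocity would require new estimates.
\item The fate of every normalized solution is determined, but we have not counted these solutions or found all subcritical couplings for which they exist.
\item The ordering rests on the signs in eq.~(\ref{coop}). It would be useful to identify the nonlinear $V(\phi)$ and $F(\phi)$ that share this property.
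\end{itemize}

\end{document}
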